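\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\rad}{\mathrm{rad}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\AA}{\mathbb{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{A short proof of Badziahin's theorem\\ on cubics and rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For which exponents $(u,v)$ does the bound
$|\xi-\alpha|\gg H(\xi)^{-u}H(\alpha)^{-v}$ hold for all real cubic
irrationals $\xi$ and all rationals $\alpha$? For $2<v\le 3$,
Badziahin showed that the condition $u\ge 10-3v$ is necessary and
that, under the abc-conjecture, $u>10-3v$ is sufficient. We give a
short self-contained proof of both statements. For sufficiency, a
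Taylor expansion at $\alpha$ replaces the reduction to root
separation. For necessity, we write Badziahin's examples in terms of
units of $\ZZ[\sqrt2]$, which turns a computer verification into a
two-line identity.
\end{abstract}

{\footnotesize{\em Keywords}: cubic irrationals, Liouville's
inequality, abc-conjecture, Pell equation.

Math Subject Classification 2020: 11J68, 11D25}

\section{Introduction}

Let $\AA_3$ be the set of real cubic irrationals. The height $H(\xi)$
of an algebraic number $\xi$ is the largest modulus of a coefficient
of its minimal polynomial over $\ZZ$. In particular,
$H(p/q)=\max\{|p|,|q|\}$ for a reduced fraction. By Roth's
theorem~\cite{roth}, for every $\xi\in\AA_3$ and $v>2$ the product
$|\xi-\alpha|H(\alpha)^v$ is bounded away from zero as $\alpha$ runs
over $\QQ$. Badziahin~\cite{badziahin} asked how this bound depends
on $\xi$. He introduced the set $D_{3,1}$ of pairs $(u,v)$ of positive
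numbers for which there is $\kappa>0$ with
\begin{equation}\label{eq_def}
|\xi-\alpha|\ge \frac{\kappa}{H(\xi)^{u}H(\alpha)^{v}}
\qquad\mbox{for all }\xi\in\AA_3,\ \alpha\in\QQ.
\end{equation}
Liouville's inequality says that $(1,3)\in D_{3,1}$, while
Dirichlet's theorem rules out $v<2$. In the range between them,
Badziahin determined the interior of $D_{3,1}$ under the following
hypothesis.

\begin{conjecture}[abc]
Let $\eta>0$. All nonzero coprime integers $A,B,C$ with $A+B=C$
satisfy
$$
\max\{|A|,|B|,|C|\}\ll_\eta \rad(ABC)^{1+\eta},
$$
where $\rad(n)$ denotes the product of the primes dividing $n$.
\end{conjecture}

Here and below, the constants implied by $\ll$, $\gg$ and $\asymp$
depend only on the parameters shown as subscripts. Proofs of the
abc-conjecture were announced in December 2026,
see~\cite[Section~1.3]{chudnovsky}. We do not rely on them and keep it
as a hypothesis.

\begin{theorem}[Badziahin]\label{th_main}
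If the abc-conjecture holds, then $D_{3,1}$ contains every pair
$(u,v)$ with
$$
2<v\le 3,\qquad u>10-3v.
$$
Unconditionally, every pair $(u,v)\in D_{3,1}$ satisfies $u\ge 10-3v$.
\end{theorem}

This is~\cite[Theorem~2]{badziahin}, with the second part in the form
in which it is restated and proved in~\cite[Theorem~4]{badziahin}. In
the first of these statements the unconditional inclusion is printed
with $2<v$ in place of $2\le v$. Taken literally, that would also
exclude the points $(u,2)$ with $u\ge4$. Their exclusion is treated as
conjectural in the introduction of~\cite{badziahin}, and it is proved
neither there nor here.

The purpose of this note is to give a simpler proof of
Theorem~\ref{th_main}. Its first part follows by interpolating between
Liouville's inequality and the next bound, which we prove in
Sections~\ref{sec_rel} and~\ref{sec_abc}.

\begin{theorem}\label{th_lower}
Assume the abc-conjecture and let $\epsilon>0$. Then for all
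$\xi\in\AA_3$ and $\alpha\in\QQ$,
$$
|\xi-\alpha|\gg_\epsilon H(\xi)^{-4-\epsilon}H(\alpha)^{-2-\epsilon}.
$$
\end{theorem}

The argument in~\cite{badziahin} uses two consecutive convergents of
$\xi$ and Mahler's separation bound~\cite{mahler} to build a new cubic
polynomial with two close roots. After locating its roots and
estimating its coefficients, one removes the quadratic term, following
Bugeaud and Mignotte~\cite{bug_mig}, and applies the abc-conjecture to
the formula for the discriminant. We use essentially the same
abc-triple, but read it off the Taylor expansion of the minimal
polynomial at $\alpha$. A single inequality,~\eqref{eq_key} below,
links the triple to $|\xi-\alpha|$. Continued fractions, root
separation and the conjugates of $\xi$ are not needed.

The identity behind the triple is the classical syzygy between the
covariants of a binary cubic form, whose use in Diophantine equations
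goes back to Mordell, see~\cite{mordell}.
Chudnovsky~\cite[Lemma~4.1]{chudnovsky} recently combined it with the
abc inequality to bound the solutions of cubic Thue equations
$F(x,y)=1$. Our Lemma~\ref{lem_abc} is the corresponding estimate for
an arbitrary right hand side. Its proof follows the standard deduction
of Hall's conjecture from the abc-conjecture, as presented for example
in~\cite[Section~4]{lan_mul}.

The second part of Theorem~\ref{th_main} comes from the following
statement, proved in Section~\ref{sec_family}.

\begin{theorem}\label{th_family}
There are arbitrarily large $T$ for which some $\xi\in\AA_3$ and
$\alpha\in\QQ$ satisfy
$$
H(\xi)\ll T,\qquad H(\alpha)\ll T^3,\qquad |\xi-\alpha|\ll T^{-10}.
$$
\end{theorem}

The pairs that we use were found by Badziahin. In~\cite{badziahin}
they rest on an identity of degree ten in the solutions of a Pell
equation, which is checked by computer with the help of a linear
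recurrence of order eleven. Our contribution is a closed form for these
pairs, in which that identity takes two lines and irreducibility is
visible modulo~$3$.

For later work on $D_{3,1}$ and its analogues in other degrees we
refer to Bugeaud~\cite{bugeaud}, who quotes both parts of
Theorem~\ref{th_main} from~\cite{badziahin}. He also reports results
of Dubickas~\cite{dubickas}, among them the optimality of Liouville's
inequality for cubics and rationals. We know the latter paper only
through that account.

\section{Relation with a Diophantine equation}\label{sec_rel}

Let $\xi\in\AA_3$ and let $\alpha=p/q$ be a reduced fraction with
$q>0$. Put $H:=H(\xi)$ and $\delta:=\xi-\alpha$. In proving a bound of
the form~\eqref{eq_def} we may assume that
$$
|\alpha|\le 1,\qquad |\delta|\le 1,
$$
so that $H(\alpha)=q$. Indeed, the bound is trivial if $|\delta|>1/2$.
If $|\delta|\le1/2$ and $|\alpha|>1$, then
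$|\xi^{-1}-\alpha^{-1}|\le 2|\delta|\le1$, and we pass to $\xi^{-1}$
and $\alpha^{-1}$, which have the same heights as $\xi$ and $\alpha$.

Expand the minimal polynomial $P(x)=a_3x^3+a_2x^2+a_1x+a_0$ of $\xi$
at $\alpha$:
$$
P(\alpha+t)=a+bt+ct^2+dt^3,\qquad |a|,|b|,|c|,|d|\ll H.
$$
The discriminant $\Delta$ of $P$ is a nonzero integer with
$|\Delta|\ll H^4$. As it is invariant under translation, it equals
$b^2c^2-4ac^3-4b^3d+18abcd-27a^2d^2$. Therefore
\begin{equation}\label{eq_syz}
4(b^2-3ac)^3=(2b^3-9abc+27a^2d)^2+27\Delta a^2.
\end{equation}
Set
$$
m:=q^3a,\qquad X:=q^2(b^2-3ac),\qquad Y:=q^3(2b^3-9abc+27a^2d).
$$
Multiplying~\eqref{eq_syz} by $q^6$ gives
\begin{equation}\label{eq_dio}
4X^3=Y^2+27\Delta m^2.
\end{equation}
Here $m=q^3P(p/q)$ is a nonzero integer with $|m|\ll Hq^3$. The number
$X$ is an integer because
$$
b^2-3ac=(a_2^2-3a_1a_3)\alpha^2+(a_1a_2-9a_0a_3)\alpha+(a_1^2-3a_0a_2).
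$$
Finally, $Y$ is rational and $Y^2\in\ZZ$ by~\eqref{eq_dio}, so
$Y\in\ZZ$.

Now we use that $\xi$ is a root. With $e:=c+d\delta$, the equation
$P(\alpha+\delta)=0$ reads
\begin{equation}\label{eq_root}
-b=\frac a\delta+e\delta,\qquad\mbox{where } |e|\ll H.
\end{equation}
This shows that $q^{-3}\le|a|\ll H|\delta|$, which is Liouville's
inequality. Squaring~\eqref{eq_root} gives $b^2\ge a^2/\delta^2+2ae$,
that is,
$$
\frac{a^2}{\delta^2}\le (b^2-3ac)+a(3c-2e).
$$
We divide by $q^4a^2$ and obtain
\begin{equation}\label{eq_key}
\frac1{q^4\delta^2}\le\frac{X}{m^2}+\frac{3c-2e}{qm}
\ll\frac{|X|}{m^2}+H.
\end{equation}
So a lower bound for $|\delta|$ will follow from an upper bound for
$|X|$ in~\eqref{eq_dio}.

\section{Conditional lower bound}\label{sec_abc}

\begin{lemma}\label{lem_abc}
Assume the abc-conjecture and let $\epsilon>0$. If integers $X,Y,k,m$
satisfy $4X^3=Y^2+km^2$ and $km\ne0$, then
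$|X|\ll_\epsilon|km|^{2+\epsilon}$.
\end{lemma}

\noindent{\em Proof.} The claim is clear if $XY=0$. Otherwise put
$M:=\max\{|X|^3,Y^2\}$ and $g:=\gcd(Y^2,km^2)$, and consider the
coprime triple
$$
\frac{Y^2}g+\frac{km^2}g=\frac{4X^3}g.
$$
Since $g^2$ divides $(Ykm)^2$, the number $Ykm/g$ is an integer. Every
prime factor of $g$ divides $2X$. Hence every prime factor of $2XYkm$
divides $2X\cdot(Ykm/g)$, and the radical of the triple is at most
$2|XYkm|/g\le 2M^{5/6}|km|/g$. For $0<\eta<1/5$ the abc-conjecture
gives
$$
M\ll_\eta g\left(\frac{M^{5/6}|km|}{g}\right)^{1+\eta}
\le\big(M^{5/6}|km|\big)^{1+\eta}.
$$
Thus $|X|\le M^{1/3}\ll_\eta|km|^{2(1+\eta)/(1-5\eta)}$, and it remains
to take $\eta$ small. \hfill$\square$

\medskip
We apply the lemma to~\eqref{eq_dio} with $k=27\Delta$ and insert the
result into~\eqref{eq_key}:
$$
\frac1{q^4\delta^2}\ll_\epsilon|\Delta|^{2+\epsilon}|m|^\epsilon+H
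\ll_\epsilon H^{8+5\epsilon}q^{3\epsilon}.
$$
Since $\epsilon>0$ is arbitrary, this proves Theorem~\ref{th_lower}.

To deduce the first part of Theorem~\ref{th_main}, note that $D_{3,1}$
is convex, as one sees by taking weighted geometric means of two
inequalities~\eqref{eq_def}. Let $2<v\le3$ and $u>10-3v$. For
$0<\epsilon<v-2$, the segment joining the points $(1,3)$ and
$(4+\epsilon,2+\epsilon)$ of $D_{3,1}$ contains the point
$(u_\epsilon,v)$ with
$$
u_\epsilon=1+(3-v)\,\frac{3+\epsilon}{1-\epsilon}.
$$
As $\epsilon\to0$ we have $u_\epsilon\to10-3v$. So $u_\epsilon<u$ for
small $\epsilon$, and therefore $(u,v)\in D_{3,1}$.

\section{Family of close pairs}\label{sec_family}

We turn to Theorem~\ref{th_family}. Denote conjugation in
$\ZZ[\sqrt2]$ by a bar and write $\Tr z:=z+\bar z$. Both operations
act on polynomials coefficientwise. Let $\omega:=\sqrt2-1$ and let $T$
run over the positive powers of $577+408\sqrt2$. Then
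$$
\omega\bar\omega=-1,\qquad T\bar T=1,\qquad T\equiv1\pmod 3.
$$
Put
$$
G(x):=(x+\sqrt2)^2(x-\sqrt2)-\omega(x-\sqrt2)^3,
$$
and define a polynomial $P_T\in\ZZ[x]$ and integers $p,q$ by
\begin{equation}\label{eq_family}
P_T:=TG+\bar T\bar G,\qquad p+q\sqrt2=\beta:=\omega T^3-\bar T.
\end{equation}
The coefficients of $P_T$ are $O(T)$. As $T\to\infty$ we have
$p+q\sqrt2\sim\omega T^3$ and $p-q\sqrt2\sim-T$. Hence
$p\asymp q\asymp T^3$ and $p/q\to\sqrt2$.

The polynomial $P_T$ is an irreducible cubic over $\QQ$, because
$$
P_T\equiv G+\bar G=4x^3+12x^2+8x+8\equiv x^3-x-1\pmod3
$$
and the last polynomial has no roots modulo~$3$.

Next we evaluate $P_T$ at $p/q$. Conjugating a summand does not change
its trace, so
$$
q^3P_T(p/q)=\Tr\big(T\beta^2\bar\beta-\omega T\bar\beta^3\big)
=\Tr\big(\beta^2(T\bar\beta-\bar\omega\bar T\beta)\big).
$$
By the definition of $\beta$,
$$
T\bar\beta-\bar\omega\bar T\beta
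=(\bar\omega\bar T^2-T^2)+(T^2+\bar\omega\bar T^2)=2\bar\omega\bar T^2,
$$
and consequently
\begin{equation}\label{eq_eight}
q^3P_T(p/q)=2\Tr\big(\bar\omega(\omega T^2-\bar T^2)^2\big)
=2\Tr\big(2-\omega T^4+\bar\omega\bar T^4\big)=8.
\end{equation}

It remains to find a root near $p/q$. We have $P_T/T=G+T^{-2}\bar G$
and $G'(\sqrt2)=8$. So there is a fixed neighbourhood of $\sqrt2$ on
which $P_T'\ge T$ for all large $T$. For large $T$ this neighbourhood
contains the interval $[\,p/q-8/(Tq^3),\ p/q\,]$.
By~\eqref{eq_eight} and the mean value theorem, $P_T$ is positive at
the right endpoint and non-positive at the left one. Hence it has a
root $\xi\in\AA_3$ in this interval, and
$$
H(\xi)\ll T,\qquad H(p/q)\ll T^3,\qquad
\left|\xi-\frac pq\right|\le\frac8{Tq^3}\ll T^{-10}.
$$
This proves Theorem~\ref{th_family}.

If $(u,v)\in D_{3,1}$, then~\eqref{eq_def} applied to these pairs
gives $T^{-10}\gg_{u,v}T^{-u-3v}$ for arbitrarily large $T$. Thus
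$u+3v\ge10$, and the proof of Theorem~\ref{th_main} is complete.

We end with a comparison with~\cite[Section~5]{badziahin}, which is
not needed for the proof. Identity~\eqref{eq_eight} holds for every
unit $T$ of norm~$1$. Write $v_n+u_n\sqrt2=(1+\sqrt2)^{n+1}$ and take
$T=(1+\sqrt2)^{n+2}$ with $n$ even. Then~\eqref{eq_family} gives
$$
\tfrac14P_T(x)=u_nx^3+(4u_n+v_n)x^2-(2u_n+4v_n)x-2v_n.
$$
This is Badziahin's polynomial $P_n$, once a misprint in its
coefficient of $x$ is corrected, and $p/q$ is his fraction $p_n/q_n$.
For example, $n=0$ yields $x^3+5x^2-6x-2$, whose value at $38/31$ is
$2/31^3$.

\begin{thebibliography}{9}

\bibitem{badziahin} D.~Badziahin, \emph{Distance between cubics and
rationals}, Results Math. 81 (2026), no.~3, Paper No.~58. We cite the
version arXiv:2509.01105.

\bibitem{bugeaud} Y.~Bugeaud, \emph{On the distance between two
algebraic numbers}, preprint, 2026, arXiv:2612.21842.

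\bibitem{bug_mig} Y.~Bugeaud and M.~Mignotte, \emph{Polynomial root
separation}, Int. J. Number Theory 6 (2010), 587--602.

\bibitem{chudnovsky} G.~V.~Chudnovsky, \emph{Cubic Thue equations
$F(x,y)=1$: at most five solutions for large discriminant and at most
eight with one exception}, preprint, 2026, arXiv:2612.29186.

\bibitem{dubickas} A.~Dubickas, \emph{Small differences between cubic
and rational numbers}, Glasgow Math. J., to appear.

\bibitem{lan_mul} R.~Laniewski and K.~M\"uller, \emph{Weak Hall's
conjecture, approximation gains, and continued fractions}, preprint,
2026, arXiv:2609.35252.

\bibitem{mahler} K.~Mahler, \emph{An inequality for the discriminant
of a polynomial}, Michigan Math. J. 11 (1964), 257--262.

\bibitem{mordell} L.~J.~Mordell, \emph{Diophantine Equations},
Academic Press, London, 1969.

\bibitem{roth} K.~F.~Roth, \emph{Rational approximations to algebraic
numbers}, Mathematika 2 (1955), 1--20.

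\end{thebibliography}

\end{document}
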